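\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools, tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ev}{\mathrm{ev}}
\newcommand{\as}{\mathrm{as}}
\newcommand{\Rp}{\mathbb R_+}
\newcommand{\asto}{\xrightarrow{\approx}}

\title{Asymptotic homotopy lifting without shape theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Carri\'on and Schafhauser proved that a homotopy of asymptotic morphisms out of a separable $C^*$-algebra $A$ lifts along a surjection $\pi$, with prescribed initial value, provided that $A$ is a sequential inductive limit of semiprojective $C^*$-algebras or that $\pi$ is approximately decomposable.

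  We give a short proof that needs neither hypothesis.
  It consists in writing the mapping cylinder of $\pi$ as a quotient of a free product and rescaling the free variable by a quasicentral approximate unit.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\pi \colon E \to B$ be a surjective $^*$-homomorphism, and for a $C^*$-algebra $D$ put $ID = C([0,1], D)$.
A \emph{homotopy lifting problem} for $\pi$ is given by a homotopy $\theta \colon A \to IB$ and a lift $\tilde\phi \colon A \to E$ of its initial value.
To solve it is to fill in the dashed arrow below.
\[
\begin{tikzcd}
  A \arrow[dashed]{dr}{\tilde\theta}
    \arrow[bend right]{ddr}[swap]{\theta}
    \arrow[bend left]{drr}{\tilde\phi} & & \\
  & IE \arrow{d}[swap]{I\pi} \arrow{r}{\ev_0} & E \arrow{d}{\pi} \\
  & IB \arrow{r}[swap]{\ev_0} & B
\end{tikzcd}
\]

Among $^*$-homomorphisms there need not be a solution.
There is one when $A$ is semiprojective, by Blackadar's noncommutative version \cite{Blackadar16} of the homotopy extension theorem of Borsuk \cite{Borsuk37}.
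Carri\'on and Schafhauser \cite{CS} posed the problem for the asymptotic morphisms of Connes and Higson \cite{CH90}, and they say that $(A,\pi)$ has the \emph{asymptotic homotopy lifting property} when it is always solvable in that setting (Definition~\ref{def:ahlp}).
For separable $A$, they established this property when $A$ is a sequential inductive limit of semiprojective $C^*$-algebras \cite[Theorem~A]{CS}, and when $\pi$ is quasidiagonal or just approximately decomposable \cite[Theorem~B and Corollary~5.3]{CS}.
Both cases rest on a reduction theorem \cite[Theorem~5.2]{CS}, in which lifts of $^*$-homomorphisms are glued along a shape system for $A$ by the methods of \cite{Dadarlat94}.

This note gives a direct proof of the following statement, which contains all four of those results.

\begin{maintheorem}\label{thm:main}
  For every separable $C^*$-algebra $A$ and every surjective $^*$-homomorphism $\pi \colon E \to B$ of $C^*$-algebras, the pair $(A,\pi)$ has the asymptotic homotopy lifting property.
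\end{maintheorem}

The algebras $E$ and $B$ need not be separable or unital.
The proof uses no semiprojectivity, no shape theory, and no earlier homotopy lifting theorem; its one substantial ingredient is the existence of quasicentral approximate units.
In fact, the two lifting theorems that serve as input in \cite{CS}, namely \cite[Theorem~5.1]{Blackadar16} and \cite[Theorem~4.3]{CS}, are special cases of the following consequence of Theorem~\ref{thm:main}.

\begin{maincorollary}[cf.\ {\cite[Lemma~3.8]{Bunke}}]\label{cor:relative}
  Let $\alpha \colon A_0 \to A$ be a semiprojective $^*$-homomorphism of separable $C^*$-algebras, and let $\pi \colon E \to B$ be a surjective $^*$-homomorphism.
  Given $^*$-homomorphisms $\tilde\phi \colon A \to E$ and $\theta \colon A \to IB$ with $\ev_0 \theta = \pi\tilde\phi$, there is a $^*$-homomorphism $\tilde\theta \colon A_0 \to IE$ with $\ev_0\tilde\theta = \tilde\phi\alpha$ and $(I\pi)\tilde\theta = \theta\alpha$.
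\end{maincorollary}

The closest earlier work is that of Shulman \cite{Shulman}.
She lifts homotopies to asymptotic morphisms for all separable $A$, under the assumption that the initial value $\ev_0\theta$ is a genuine $^*$-homomorphism.
Her method is to present a mapping cylinder by generators and homogeneous relations, as Loring and Shulman \cite{LS12} did for cones and Thiel \cite{Thiel19} did for cylinders, and to lift these relations asymptotically with a quasicentral approximate unit.
The idea of combining mapping cylinders with quasicentral approximate units belongs to these papers.
Bunke \cite[Lemmas~3.7 and~3.8]{Bunke} deduces from Shulman's theorem a result of the type of Corollary~\ref{cor:relative} for separable $E$.
Feeding such a result into \cite[Theorem~5.2]{CS} gives a much longer route to Theorem~\ref{thm:main} for separable $E$.
So although we have not found Theorem~\ref{thm:main} stated in the literature, the contribution of this note is mainly its proof.

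The argument imitates the usual proof of Borsuk's theorem.
For a closed subset $Y$ of a compact Hausdorff space $X$, that proof pushes $X \times [0,1]$ into a given neighborhood of $(X \times \{0\}) \cup (Y \times [0,1])$ by a map
\[
  (p,s) \longmapsto \big(p,\, s(1-u(p))\big),
\]
where $u$ is a Urysohn function vanishing on $Y$.
For noncommutative $E$, the element $u \in \ker(\pi)$ can only be chosen approximately central, and the substitution $s \mapsto s(1-u)$ does not define a $^*$-homomorphism on $IE = E \otimes C([0,1])$.
It does define one on the \emph{free} product of $E$ and $C([0,1])$ (Section~\ref{sec:cylinder}).
We therefore lift the data of the problem to the free product and substitute there.
All that must then be checked is that a certain $^*$-homomorphism annihilates a separable ideal.
This is a condition on a single element, and it is met by letting $u$ vary suitably with the asymptotic parameter (Section~\ref{sec:proof}).

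\subsection*{Notation}
Throughout, $I = [0,1]$ and $\Rp = [0,\infty)$.
The letter $s \in I$ is the homotopy parameter and $t \in \Rp$ is the asymptotic parameter.
Elements of $D$ are identified with constant functions in $ID$, and $\ev_0 \colon ID \to D$ is evaluation at $s=0$.
The map $I\pi$ applies $\pi$ pointwise.
Ideals are closed and two-sided.

\tableofcontents

\section{Asymptotic morphisms}\label{sec:asymptotic}

This section fixes terminology and records one standard lemma.

\begin{definition}
  An \emph{asymptotic morphism} $\phi \colon A \asto D$ is a family of functions $\phi_t \colon A \to D$, $t \in \Rp$, such that for all $a,b \in A$ and $\lambda \in \mathbb C$, the path $t \mapsto \phi_t(a)$ is continuous and the expressions
  \[
    \phi_t(a+\lambda b) - \phi_t(a) - \lambda\phi_t(b), \quad
    \phi_t(a^*) - \phi_t(a)^*, \quad
    \phi_t(ab) - \phi_t(a)\phi_t(b)
  \]
  tend to $0$ as $t \to \infty$.
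  Two asymptotic morphisms are \emph{equivalent}, written $\phi \cong \psi$, when $\phi_t(a) - \psi_t(a) \to 0$ for each $a \in A$.
\end{definition}

Put $D_\as = C_b(\Rp,D)/C_0(\Rp,D)$, and write $[f]$ for the class of $f$.
The paths $t \mapsto \phi_t(a)$ are automatically bounded \cite[Proposition~25.1.3]{Blackadar98}, so $\phi$ defines a $^*$-homomorphism $\phi_\as \colon A \to D_\as$.
Conversely, choosing representatives turns any $^*$-homomorphism $A \to D_\as$ into an asymptotic morphism, unique up to equivalence.
In particular, adding an arbitrary element of $C_0(\Rp,D)$ to each path $t \mapsto \phi_t(a)$ produces an equivalent asymptotic morphism.

A $^*$-homomorphism $q \colon D \to D'$ induces $q_\as \colon D_\as \to D'_\as$ by $q_\as[f] = [q \circ f]$.

\begin{lemma}\label{lem:onto}
  If $q \colon D \to D'$ is surjective, then so is $q_\as$.
\end{lemma}

\begin{proof}
  Let $f \in C_b(\Rp,D')$.
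  By uniform continuity on compact intervals, there are $0 = t_0 < t_1 < \cdots$ tending to $\infty$ such that the diameter of $f([t_i,t_{i+1}])$ tends to $0$.
  Lift each $f(t_i)$ to an element $g(t_i) \in D$ of norm at most $\|f\|+1$, and extend $g$ affinely to each $[t_i,t_{i+1}]$.
  Then $g \in C_b(\Rp,D)$ and $q(g(t)) - f(t) \to 0$.
\end{proof}

\section{Mapping cylinders and free products}\label{sec:cylinder}

Let $\pi \colon E \to B$ be a surjective $^*$-homomorphism with kernel $J$.
Its \emph{mapping cylinder} is
\[
  Z = \{ (e,f) \in E \oplus IB : \pi(e) = f(0) \},
\]
and there is a $^*$-homomorphism
\[
  \varpi \colon IE \to Z, \qquad \varpi(g) = \big(g(0),\, \pi \circ g\big),
\]
with kernel $C_0((0,1],J)$.
It is surjective: if $(e,f) \in Z$ and $g \in IE$ is any lift of $f$, then $\varpi(g - g(0) + e) = (e,f)$.

For the rest of this section, assume that $E$ is unital.
Let $F$ be the full unital free product of $E$ and $C(I)$, that is, the universal $C^*$-algebra generated by a unital copy of $E$ and a positive contraction $x$.
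Let $U$ be the convex set of positive contractions in $J$.
By the universal property, each $u \in U$ gives a $^*$-homomorphism
\begin{equation}\label{eq:kappa}
  \kappa_u \colon F \to IE, \qquad \kappa_u(e)(s) = e \quad (e \in E), \qquad \kappa_u(x)(s) = s(1-u).
\end{equation}
The map $u \mapsto \kappa_u(w)$ is norm continuous when $w$ is a polynomial in $x$ and elements of $E$.
These polynomials are dense and each $\kappa_u$ is contractive, so $(u,w) \mapsto \kappa_u(w)$ is continuous on $U \times F$.

Set $\rho = \varpi\kappa_0 \colon F \to Z$.
The element $u$ disappears from \eqref{eq:kappa} both at $s=0$ and modulo $J$.
Hence
\begin{equation}\label{eq:independent}
  \varpi\kappa_u = \rho, \qquad u \in U.
\end{equation}

The next lemma is a coordinate-free counterpart, for surjections, of the presentations of mapping cylinders in \cite{Thiel19, Shulman}.

\begin{lemma}\label{lem:kernel}
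  The map $\rho$ is surjective, and its kernel is the ideal $N$ of $F$ generated by the elements $xe - ex$ for $e \in E$ and $xj$ for $j \in J$.
\end{lemma}

\begin{proof}
  The quotient of $F$ by the ideal generated by the commutators $xe-ex$ is $E \otimes_{\max} C(I) = IE$, and the quotient map is $\kappa_0$.
  Thus $\rho$ is surjective and $\ker(\kappa_0) \subseteq N$.
  Moreover, $\kappa_0(N)$ is the ideal of $IE$ generated by the functions $s \mapsto sj$ for $j \in J$, which is $C_0((0,1],J) = \ker(\varpi)$.
  Therefore $N = \kappa_0^{-1}(\ker(\varpi)) = \ker(\rho)$.
\end{proof}

\section{Lifting asymptotic homotopies}\label{sec:ahlp}

Here is the precise meaning of Theorem~\ref{thm:main}.

\begin{definition}[{\cite[Definition~5.1]{CS}}]\label{def:ahlp}
  Let $\pi \colon E \to B$ be a surjective $^*$-homomorphism.
  The pair $(A,\pi)$ has the \emph{asymptotic homotopy lifting property} if, whenever $\tilde\phi \colon A \asto E$ and $\theta \colon A \asto IB$ satisfy $\ev_0\theta \cong \pi\tilde\phi$, some $\tilde\theta \colon A \asto IE$ satisfies
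  \[
    \ev_0\tilde\theta \cong \tilde\phi \qquad\text{and}\qquad (I\pi)\tilde\theta \cong \theta.
  \]
\end{definition}

The two requirements combine into a single lifting problem along $\varpi$.
We state its solution now, derive the results of the introduction from it, and prove it in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:lift}
  Suppose that $E$ is unital and $A$ is separable.
  For every $^*$-homomorphism $\psi \colon A \to Z_\as$, there is a $^*$-homomorphism $\tilde\psi \colon A \to (IE)_\as$ with $\varpi_\as\tilde\psi = \psi$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\tilde\phi$ and $\theta$ be as in Definition~\ref{def:ahlp}.
  Adding the constant function $\pi(\tilde\phi_t(a)) - \theta_t(a)(0)$ to $\theta_t(a)$ does not change the equivalence class of $\theta$, so we may assume that $\ev_0\theta_t = \pi\tilde\phi_t$ for all $t$.
  Then $(\tilde\phi,\theta)$ is an asymptotic morphism $A \asto Z$.
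  If $E$ is unital, Theorem~\ref{thm:lift} gives $\tilde\theta \colon A \asto IE$ with $\varpi\tilde\theta \cong (\tilde\phi,\theta)$, as required.

  In general, adjoin new units to $E$ and $B$, and let $\eta \colon A \asto I(E^+)$ solve the problem for $\pi^+ \colon E^+ \to B^+$.
  The scalar part of $\eta_t(a)$, an element of $C(I)$, equals that of $(I\pi^+)(\eta_t(a)) - \theta_t(a)$, and so tends to $0$.
  Subtracting it gives an equivalent solution with values in $IE$.
\end{proof}

The rest of this section is not needed for Theorem~\ref{thm:main}.

\begin{remark}\label{rem:exact}
  If $\ev_0\theta_t = \pi\tilde\phi_t$ for all $t$, then the solution can be chosen with $\varpi\tilde\theta_t = (\tilde\phi_t,\theta_t)$ for all $t$.
  Indeed, for any solution and any $a \in A$, the error $t \mapsto (\tilde\phi_t(a),\theta_t(a)) - \varpi(\tilde\theta_t(a))$ lies in $C_0(\Rp,Z)$.
  Lift it to $C_0(\Rp,IE)$ and add the lift to $t \mapsto \tilde\theta_t(a)$.
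\end{remark}

Recall from \cite{Blackadar85} that $\alpha \colon A_0 \to A$ is \emph{semiprojective} if, for every increasing sequence of ideals $L_n$ in a $C^*$-algebra $P$ and every $^*$-homomorphism $\beta \colon A \to P/\overline{\bigcup_n L_n}$, the map $\beta\alpha$ lifts to a $^*$-homomorphism $A_0 \to P/L_n$ for some $n$.
The following passage from asymptotic to genuine lifts is that of \cite[Lemma~3.7]{Bunke}.

\begin{proof}[Proof of Corollary~\ref{cor:relative}]
  Theorem~\ref{thm:main} and Remark~\ref{rem:exact} give $\eta \colon A \asto IE$ with $\varpi\eta_t = (\tilde\phi,\theta)$ for all $t$.
  Let $P$ be the $C^*$-algebra of those $g \in C_b(\Rp,IE)$ for which $\varpi \circ g$ is constant, and let $L_n \subseteq P$ be the ideal of functions vanishing on $[n,\infty)$.
  The closure of $\bigcup_n L_n$ is
  \[
    L = C_0(\Rp,\ker(\varpi)) = P \cap C_0(\Rp,IE),
  \]
  so $\eta$ defines a $^*$-homomorphism $\beta \colon A \to P/L$.
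  Lift $\beta\alpha$ to some $P/L_n$, and let $\tilde\theta$ be this lift followed by evaluation at $t=n$.
  Since elements of $L$ take values in $\ker(\varpi)$, we have $\varpi\tilde\theta = \varpi\eta_n\alpha = (\tilde\phi\alpha,\theta\alpha)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lift}}\label{sec:proof}

We keep the notation of Section~\ref{sec:cylinder}, with $E$ unital.
By \cite{Arveson77, AP77}, every ideal in a $C^*$-algebra has a quasicentral approximate unit.
Thus there is a net $(u_\lambda)$ in $U$ such that
\begin{equation}\label{eq:quasicentral}
  \|eu_\lambda - u_\lambda e\| \to 0 \quad\text{and}\quad \|(1-u_\lambda)j\| \to 0, \qquad e \in E,\ j \in J.
\end{equation}
In the next lemma we run through such elements quickly enough to keep up with one given path in $F$.
This is akin to the reparametrization used to compose asymptotic morphisms in \cite{CH90}.

\begin{lemma}\label{lem:path}
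  If $k \colon \Rp \to F$ is continuous and $\rho(k(t)) \to 0$, then there is a norm continuous path $(u_t)_{t \in \Rp}$ in $U$ such that $\kappa_{u_t}(k(t)) \to 0$.
\end{lemma}

\begin{proof}
  For finite sets $\mathcal F \subseteq E$ and $\mathcal G \subseteq J$ and for $\delta > 0$, consider the set
  \[
    \big\{ u \in U : \|eu-ue\| < \delta \text{ for all } e \in \mathcal F, \ \|(1-u)j\| < \delta \text{ for all } j \in \mathcal G \big\}.
  \]
  These sets are convex, they are nonempty by \eqref{eq:quasicentral}, and the intersection of any two contains a third.
  So they form a filter base $\mathcal V$ on $U$.
  Limits in $u$ will be taken along $\mathcal V$.

  Since each $\kappa_u$ is a $^*$-homomorphism, the elements $w \in F$ with $\lim_u \|\kappa_u(w)\| = 0$ form an ideal.
  By Lemma~\ref{lem:kernel}, this ideal contains $\ker(\rho)$, because
  \[
    \|\kappa_u(xe-ex)\| = \|eu-ue\| \qquad\text{and}\qquad \|\kappa_u(xj)\| = \|(1-u)j\|.
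  \]
  Consequently,
  \begin{equation}\label{eq:limsup}
    \limsup_u \|\kappa_u(w)\| \leq \operatorname{dist}(w,\ker(\rho)) = \|\rho(w)\|, \qquad w \in F.
  \end{equation}

  For each integer $n \geq 0$, apply \eqref{eq:limsup} to a finite $2^{-n}/3$-dense subset of the compact set $k([n,n+1])$.
  As $\rho$ and the $\kappa_u$ are contractive, this yields $V_n \in \mathcal V$ such that
  \begin{equation}\label{eq:uniform}
    \|\kappa_u(k(t))\| \leq \|\rho(k(t))\| + 2^{-n}, \qquad u \in V_n,\ t \in [n,n+1].
  \end{equation}
  We may take $V_0 \supseteq V_1 \supseteq \cdots$.
  Choose $u_n \in V_n$ and interpolate affinely between consecutive integers.
  By convexity, $u_t \in V_n$ for $t \in [n,n+1]$, so \eqref{eq:uniform} shows that $\kappa_{u_t}(k(t)) \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
  By Lemmas~\ref{lem:onto} and~\ref{lem:kernel}, the map $\rho_\as \colon F_\as \to Z_\as$ is surjective.
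  Lifts of a countable dense subset of $\psi(A)$ therefore generate a separable $C^*$-subalgebra $S \subseteq F_\as$ with $\rho_\as(S) = \psi(A)$.
  Let $K = S \cap \ker(\rho_\as)$, take a dense sequence $(y_n)_{n \geq 1}$ in the unit ball of $K$, and choose $k \in C_b(\Rp,F)$ with
  \[
    [k] = \sum_{n=1}^\infty 2^{-n} y_n^* y_n \in K.
  \]
  Then $\rho(k(t)) \to 0$.
  Let $(u_t)$ be the path that Lemma~\ref{lem:path} provides for $k$.
  Since $(u,w) \mapsto \kappa_u(w)$ is continuous and each $\kappa_u$ is a $^*$-homomorphism, there is a well-defined $^*$-homomorphism
  \[
    \kappa \colon F_\as \to (IE)_\as, \qquad \kappa[w] = \big[\, t \mapsto \kappa_{u_t}(w(t)) \,\big].
  \]
  We have $\varpi_\as\kappa = \rho_\as$ by \eqref{eq:independent}, and $\kappa[k] = 0$ by the choice of $(u_t)$.

  As $0 \leq y_n^*y_n \leq 2^n[k]$, the map $\kappa$ annihilates every $y_n$, and hence all of $K$.
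  It therefore induces a $^*$-homomorphism $\sigma \colon \psi(A) \cong S/K \to (IE)_\as$ with $\sigma(\rho_\as(y)) = \kappa(y)$ for $y \in S$.
  Then
  \[
    \varpi_\as\big(\sigma(\rho_\as(y))\big) = \varpi_\as(\kappa(y)) = \rho_\as(y), \qquad y \in S,
  \]
  so $\varpi_\as\sigma$ is the identity on $\psi(A)$.
  Thus $\tilde\psi = \sigma\psi$ is the required lift.
\end{proof}

\end{document}
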